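\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\e{\varepsilon}
\def\LL{\mathcal L}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\X{\mathcal X}
\def\CC{\mathbb C}
\def\res{\mathop{\rm res}}
\def\tr{\mathop{\rm tr}}
\def\remark{\medskip\noindent{\bf Remark.} }

\begin{document}

\title{Turning points of the KP hierarchy in finitely many times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Krichever and Zabrodin, the CKP hierarchy is the locus where the second KP flow has a turning point for all values of the infinitely many odd times. We show that for solutions of bounded type, which include the periodic, quasi-periodic and soliton ones, the two times $t_1,t_3$ suffice, up to a change of the spectral parameter. If $t_5$ is added, the second flow may be replaced by any non-stationary flow. Neither $t_3$ nor $t_5$ can be omitted. Versions for arbitrary solutions and a characterization of curves with involution are also given. Finally, we prove that the equations for $n$ poles of an elliptic CKP solution have no meromorphic Hamiltonian structure if $n=3$ or $n\geq5$.
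\end{abstract}

\tableofcontents

\section{Introduction}

The Kadomtsev-Petviashvili (KP) hierarchy is a family of commuting flows on the pseudo-differential operators
\beq\label{L}
\LL=\p+u_1\p^{-1}+u_2\p^{-2}+\ldots,\qquad \p=\p_x .
\eeq
The flows are given by the Lax equations \cite{Sato}
\beq\label{lax}
\p_k\LL=[B_k,\LL],\qquad B_k=(\LL^k)_+,\qquad \p_k=\p_{t_k},\quad t_1=x .
\eeq
A solution is encoded by its tau-function $\tau({\bf t})$, and $u=u_1=\p^2\log\tau$ solves the KP equation in $t_1,t_2,t_3$. The odd flows preserve the constraint
\beq\label{ckp}
\LL^\dag=-\LL ,
\eeq
and their restriction to it is the CKP hierarchy of \cite{DJKM}.

Krichever and Zabrodin \cite{KZ} proved that (\ref{ckp}) is equivalent, up to multiplication of $\tau$ by the exponential of a linear function, to
\beq\label{kz}
\p_2\log\tau\Bigr|_{t_2=t_4=\ldots=0}=0\qquad\mbox{for all } t_1,t_3,t_5,\ldots
\eeq
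(see also \cite{Z21,AHH}). The zeros of $\tau$ then have zero velocity in $t_2$, which explains the name {\it turning points}. Condition (\ref{kz}) involves one particular flow and infinitely many times. The only reduction of the number of times known to us is due to Krichever \cite{Kr21} and concerns the theta-function of a smooth curve. He showed that the curve has an involution if $\p_1\p_2\log\theta$ is constant on the $(t_1,t_3)$-plane. He also showed that it is enough for $\p_2\theta$ to vanish on the intersection of the theta-divisor with the closure of the $x$-orbit, if this intersection is reduced.

Our first aim is to remove both restrictions in (\ref{kz}), without assuming that there is a spectral curve. We call a solution {\it of bounded type} if the differential algebra generated by the coefficients of $\LL$ does not contain $x$. In Section 2 we prove that for such solutions
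\beq\label{two}
\p_2u=0\ \mbox{ on the $(t_1,t_3)$-plane}\quad\Longleftrightarrow\quad [\LL,\LL^\dag]=0\ \mbox{ at }{\bf t}=0
\eeq
(Theorem \ref{th:two}). The right hand side means that (\ref{ckp}) holds after a change of the spectral parameter.

Next, let $h=\sum_{k\geq1}h_kz^k$ be any nonzero polynomial and $\p_h=\sum h_k\p_k$. Assume that the algebra of coefficients has no zero divisors, as is the case for analytic solutions. We prove that for solutions of bounded type
\beq\label{three}
\p_h\log\tau\ \mbox{ is linear on the $(t_1,t_3,t_5)$-space}\quad\Longrightarrow\quad [\LL,\LL^\dag]=0\ \mbox{ or }\ \p_h\LL=0 .
\eeq
Here and below a linear function may have a constant term. For solutions that are not of bounded type no finite set of times suffices. However, any infinite set of odd times containing $t_1,t_3,t_5$ does, unless $\p_3-B_3$ commutes with an ordinary differential operator of positive order. If all odd times are used, the only exception is a stationary flow. These statements form Theorem \ref{th:any}, which contains the characterization (\ref{kz}) as the case $h=z^2$.

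In Section 3 we apply (\ref{three}) to theta-functions. This extends the two-time criterion of \cite{Kr21} from the direction of the second flow to an arbitrary direction in the Jacobian, at the cost of one more time.

Section 4 deals with elliptic solutions. Their poles are turning points of the Calogero-Moser system and satisfy \cite{KZ}
\beq\label{poles}
\dot x_i=3\sum_{k\neq i}\wp(x_i-x_k)-6c,\qquad i=1,\ldots,n,
\eeq
where the dot is the $t_3$-derivative and $c$ is a constant. This flow is linear on Prym varieties, which suggests that it is Hamiltonian. Finding its Hamiltonian formulation was left in \cite{KZ} as an open problem. We prove that for $n=3$ and $n\geq5$ there is none with a meromorphic bracket and Hamiltonian, even if the bracket is degenerate. For $n\geq9$ the same holds after the center of mass is removed (Theorem \ref{th:ham}).

\section{Turning points and the CKP hierarchy}

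\subsection{The $\LL$-operator and the tau-function}

Let $\A$ be a commutative $\CC$-algebra with a derivation $a\mapsto a'$ whose constants are $\CC$. An operator (\ref{L}) with coefficients in $\A$ determines a unique solution of (\ref{lax}) with coefficients in $\A[[t_2,t_3,\ldots]]$. For a set $S\ni1$, the words ``on $S$'' mean that $t_k=0$ for $k\notin S$. We say ``on the plane'' for $S=\{1,3\}$ and ``at ${\bf t}=0$'' for $S=\{1\}$.

Put $w_k=\res\LL^k$. Since $w_k-ku_k$ is a differential polynomial in $u_1,\ldots,u_{k-1}$, the $w_k$ determine $\LL$ and may be prescribed arbitrarily at ${\bf t}=0$. The operator $\tilde\LL=-\LL^\dag$ has the residues $(-1)^{k+1}w_k$. Hence (\ref{ckp}) means that $w_k=0$ for all even $k$. We have
\beq\label{B3}
B_3=\p^3+3u\p+\tfrac32(u'+w_2),\qquad B_3+B_3^\dag=3w_2,\qquad w_2'=\p_2u .
\eeq

We use three standard facts about $F_{ab}=\p_a\p_b\log\tau$.
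\begin{itemize}
\item[$1^0$.] $F_{1k}=w_k$. Each $F_{ab}$ is a universal differential polynomial in the $w_k$. It is homogeneous of weight $a+b$ if $\p^lw_k$ has weight $k+l+1$ \cite{NZ}.
\item[$2^0$.] Call $\p^lw_k$ an {\it even factor} if $k$ is even. In each monomial of $F_{ab}$ the number of even factors has the parity of $a+b$. This expresses the symmetry $\LL\to\tilde\LL$, $t_k\to(-1)^{k+1}t_k$ of the hierarchy.
\item[$3^0$.] The terms of $F_{ab}$ without derivatives are given by the dispersionless Hirota equation \cite{TT,NZ}:
\beq\label{dh}
\sum_{a,b\geq1}F_{ab}\frac{z^{-a}\zeta^{-b}}{ab}\equiv\log\Bigl(1+\sum_{k\geq1}\frac{w_k}{k}\sum_{p=1}^{k}z^{-p}\zeta^{p-k-1}\Bigr).
\eeq
\end{itemize}
In particular, $F_{ab}=\frac{ab}{a+b-1}\,w_{a+b-1}$ plus a differential polynomial in the preceding $w_k$. If $i$ is even and $w_k=0$ for all even $k<i$, then by $1^0$ and $2^0$
\beq\label{F2}
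F_{2,i-1}=\frac{2(i-1)}{i}\,w_i .
\eeq

\begin{definition}
Let $S\ni1$ be a set of odd numbers. The flow $\p_h$ {\rm turns along} $S$ if $\p_h\log\tau$ is linear on $S$, that is, if $\p_hF_{ab}=0$ on $S$ for all $a,b\in S$. The algebra $\A$ is {\rm of bounded type} if it contains no element $a$ with $a'=1$.
\end{definition}

The following algebras are of bounded type: smooth functions bounded on the real line with all derivatives, meromorphic functions with a given period, rational functions regular at infinity, and rational functions of finitely many exponentials. So are abelian functions restricted to a line (see Section 3).

\subsection{The second flow: two times}

The next lemma is a non-stationary version of Schur's description of commuting operators \cite{Schur}.

\begin{lemma}\label{lm:cent}
Let $\A$ be of bounded type. Suppose that a pseudo-differential operator $P$ with coefficients in $\A[[t_3]]$ satisfies $\p_3P=[B_3,P]$ on the plane. Then $P\in\CC((\LL^{-1}))$.
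\end{lemma}

\begin{proof}
Write $P=\sum_{j\leq N}p_j\LL^j$ with $p_j\in\A[[t_3]]$. By (\ref{lax}),
$$
\sum_{j\leq N}\bigl(\p_3p_j-[B_3,p_j]\bigr)\LL^j=0 .
$$
The commutator $[B_3,p]=3p'\p^2+\ldots$ vanishes if $p'=0$. So the terms of order $N+2$, $N+1$ and $N$ give in turn
$$
p_N'=0,\qquad p_{N-1}'=0,\qquad \p_3p_N=3p_{N-2}' .
$$
The Taylor coefficients of $\p_3p_N$ in $t_3$ are therefore constants that are derivatives of elements of $\A$. They vanish because $\A$ is of bounded type. Thus $p_N\in\CC$. Subtract $p_N\LL^N$ from $P$ and repeat.
\end{proof}

\begin{theorem}\label{th:two}
Let $\A$ be of bounded type. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\p_2u=0$ on the plane;
\item[(b)] $[\LL,\LL^\dag]=0$ at ${\bf t}=0$;
\item[(c)] at ${\bf t}=0$ the skew-adjoint operator $\frac12(\LL-\LL^\dag)$ equals $\chi(\LL)$ for a series $\chi(z)=z+c_2z^{-2}+c_3z^{-3}+\ldots$ with constant coefficients.
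\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By (\ref{B3}), $B_3+B_3^\dag$ is a scalar independent of $x$ on the plane. The adjoint of the Lax equation then reads
$$
\p_3\tilde\LL=[-B_3^\dag,\tilde\LL]=[B_3,\tilde\LL].
$$
By Lemma \ref{lm:cent}, $\tilde\LL\in\CC((\LL^{-1}))$. Since $\tilde\LL-\LL$ has order at most $-2$, we get (c).

Assume (c). We have $(\chi(\LL)^3)_+=B_3+3c_2$, so $\chi(\LL)$ also satisfies the third Lax equation. Hence it stays skew-adjoint on the plane. There $0=\res\chi(\LL)^2=w_2+2c_2$, which gives (a).

Clearly (c) implies (b). Conversely, assume (b) and expand $\tilde\LL=\sum p_j\LL^j$. If $p_j$ were the highest non-constant coefficient, then $[\LL,\tilde\LL]$ would begin with $p_j'\p^j\neq0$. This gives (c).
\end{proof}

We call a solution satisfying (b) {\it normal}. The equivalence of (b) and (c) holds for any $\A$.

\remark The substitution $\LL\to\chi(\LL)$ is a change of the spectral parameter. It preserves $B_2$ and shifts $B_3$ by a constant. Thus $u(t_1,t_2,t_3)$ is the function $u$ of a CKP solution extended to the even times. Such a change cannot be detected by (a), but it is fixed by data at a single point. Indeed, let $c_i$ be the first nonzero coefficient in (c). Then $i$ is even, because $\chi(\LL)-\LL$ is self-adjoint. From $\res\chi(\LL)^k=0$ for even $k$ we get $w_k=0$ for even $k<i$, and $w_i=-ic_i$. By (\ref{F2}), $F_{2,i-1}$ is a nonzero constant. So for solutions of bounded type the constraint (\ref{ckp}) itself is equivalent to (a) together with the vanishing of the numbers $F_{2k}$, $k$ odd, at one point.

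\subsection{Arbitrary flows}

The passage to other flows rests on the following product formula. For $i=j=2$ it is the variation of the first equation of the odd KP system of \cite{DMH}.

\begin{lemma}\label{lm:prod}
Let $i$ and $j$ be even. Suppose that on $S$ we have $w_k=0$ for even $k<i$, and $\p_hw_k=0$ for even $k<j$ and for odd $k\leq i+j+1$. Then on $S$
\beq\label{prod}
\p_hF_{i+1,j+1}=-\frac{(i+1)(j+1)}{\max(i,j)}\;w_i\,\p_hw_j .
\eeq
\end{lemma}

\begin{proof}
The polynomial $F_{i+1,j+1}$ has weight $i+j+2$, and each of its monomials has an even number of even factors. Apply $\p_h$ to a monomial. A nonzero term appears only if $\p_h$ acts on an even factor of index at least $j$ and all the other even factors have index at least $i$. There is at least one other even factor. These two factors already have total weight at least $i+j+2$, so the monomial is $w_iw_j$.

By (\ref{dh}), its coefficient is $-(i+1)(j+1)\min(i,j)/(ij)$ for $i\neq j$, and half of this for $i=j$. For $i\neq j$ the term $w_j\p_hw_i$ vanishes by the hypotheses. This gives (\ref{prod}) in both cases.
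\end{proof}

\begin{theorem}\label{th:any}
Let $\A$ have no zero divisors, let $h\neq0$, and suppose that $\p_h$ turns along $S$.
\begin{itemize}
\item[(i)] If $S=\{1,3,5\}$ and $\A$ is of bounded type, then the solution is normal or $\p_h\LL=0$.
\item[(ii)] If $S$ is any infinite set of odd numbers containing $1,3,5$, then either $\LL^\dag=-\LL$ at ${\bf t}=0$, or on the plane $\p_3-B_3$ commutes with a differential operator in $x$ of positive order.
\item[(iii)] If $S$ is the set of all odd numbers, then $\LL^\dag=-\LL$ at ${\bf t}=0$ or $\p_h\LL=0$.
\end{itemize}
\end{theorem}

\begin{proof}
In all three cases $\p_h$ annihilates $w_1,w_3,w_5$ and $F_{33}$ on $S$. Lemma \ref{lm:prod} with $i=j=2$ gives $w_2\,\p_hw_2=0$. Power series over $\A$ have no zero divisors, so one of the two factors vanishes on $S$.

Put $B_h=\sum h_kB_k$ and recall the zero curvature equation
\beq\label{zs}
\p_3B_h-\p_hB_3=[B_3,B_h].
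\eeq
If $\p_hw_2=0$, then $\p_hB_3=0$ by (\ref{B3}), and so $B_h$ commutes with $\p_3-B_3$.

(i) If $w_2=0$, the solution is normal by Theorem \ref{th:two}. If $\p_hw_2=0$, then $B_h\in\CC((\LL^{-1}))$ by Lemma \ref{lm:cent}. Hence $\p_h\LL=[B_h,\LL]$ vanishes at ${\bf t}=0$. It then vanishes at all times, since the flows commute.

(ii) If $\p_hw_2=0$, the operator $B_h$ gives the second alternative. Let $w_2=0$, so that $B_3^\dag=-B_3$ on $S$. Take $m\in S$, write (\ref{zs}) for the flow $\p_m$, and add its adjoint. We obtain
$$
\p_3C_m=[B_3,C_m],\qquad C_m=B_m+B_m^\dag=(\LL^m-\tilde\LL^m)_+ .
$$
If $\LL-\tilde\LL=a\p^{-l}+\ldots$ with $a\neq0$ on the plane, then $C_m=ma\,\p^{m-l-1}+\ldots$. This has positive order for every $m\in S$ with $m>l+1$.

(iii) We work at ${\bf t}=0$, where $\p_hw_k=0$ for all odd $k$. Suppose that both alternatives fail. Then there is a least even $i$ with $w_i\neq0$ and a least even $j$ with $\p_hw_j\neq0$. By (\ref{prod}), $\p_hF_{i+1,j+1}\neq0$, contrary to the hypothesis.
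\end{proof}

\remark Conversely, by $2^0$ every even flow turns along all odd times on a CKP solution, and a stationary flow turns along any set. So by (iii) the turning locus of any nonzero even flow is exactly the union of the CKP locus and the stationary locus of that flow. Under (\ref{kz}) a $t_2$-stationary solution also satisfies (\ref{ckp}), by (\ref{F2}), and we recover the theorem of \cite{KZ}.

\subsection{Examples: the hypotheses cannot be dropped}

In the first two examples $\A=\CC[e^x]$. This algebra is of bounded type and has no zero divisors.

\medskip\noindent
{\it The time $t_3$ is needed in Theorem \ref{th:two}.} For $\LL=\p+e^x\p^{-4}$ we have $\p_2u=w_2'=0$ at ${\bf t}=0$. But $\LL+\LL^\dag=2e^x\p^{-4}+\ldots$, so (c) fails.

\medskip\noindent
{\it The time $t_5$ is needed in Theorem \ref{th:any}(i).} The derivation $\p$ is invertible on the ideal $J=e^x\A$. Take $w_1=w_3=w_4=0$, $w_2=e^x$, and $w_k=0$ for odd $k\geq7$. Choose $w_5\in J$ so that $F_{24}=\frac85w_5+\ldots$ is nonzero. From $\p_3w_k=F_{3k}'$ it follows that
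$$
\p_3^{\,l}w_4=\gamma_l\,\p^lw_{4+2l}+\ldots,\qquad\gamma_l\neq0,
$$
where the dots denote a differential polynomial in the preceding $w_k$ without constant term. So we can choose $w_6,w_8,\ldots\in J$ one after another to make $w_4=0$ on the plane. There $F_{34}'=\p_3w_4=0$ and $F_{34}\in J[[t_3]]$, so $F_{34}=0$ too. Hence $\p_4$ turns along $\{1,3\}$. The solution is not normal, since $w_2'\neq0$. The flow is not stationary, since $\p_4w_2=F_{24}'\neq0$.

\medskip\noindent
{\it For general $\A$ no finite $S$ suffices.} Let $\A=\CC[[x]]$, fix $m>\max S$, and put $t_k=0$ for $k>m$. Let $\LL_0=W\p W^{-1}$ be any solution satisfying (\ref{ckp}) at ${\bf t}=0$, with $\p_kW=B_kW-W\p^k$. Using the Orlov-Schulman operator $M$ \cite{OS}, put
$$
M=x+\sum_{k=2}^mkt_k\p^{k-1},\qquad Q=1+M^2\p^{-2m},\qquad \LL=WQ\,\p\,Q^{-1}W^{-1}.
$$
The operator $Q$ commutes with $\p_k-\p^k$ for $2\leq k\leq m$, and $Q\p Q^{-1}=\p-2M\p^{-2m}Q^{-1}$. So $\LL-\LL_0$ has order at most $-m-1$. Hence $\LL$ has the same $B_k$ and $w_k$, $k\leq m$, as $\LL_0$, and it satisfies the first $m$ Lax equations. In particular $\p_2$ turns along $S$. But at ${\bf t}=0$ we have $\LL+\LL^\dag=-4x\p^{-2m}+\ldots$, so $\LL$ is not normal.

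\section{Algebraic-geometrical solutions: curves with involution}

Let $\Gamma$ be a smooth projective curve of genus $g\geq1$ with a marked point $P$ and a local parameter $k^{-1}$ at $P$. For $Z\in\CC^g$ with $\theta(Z)\neq0$, the construction of \cite{Kr77} gives a solution with
$$
\tau=e^{q({\bf t})}\,\theta\Bigl(Z+\sum_jU_jt_j\Bigr),
$$
where $q$ is a quadratic form. Up to nonzero factors, the $U_j$ are the Taylor coefficients of the Abel map at $P$. They span $\CC^g$, and $U_1\neq0$. If $f(k)$ is the expansion of a function on $\Gamma$ that is regular outside $P$, then $f(\LL)$ is a differential operator.

\begin{theorem}\label{th:jac}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ has an involution that fixes $P$ and has a quotient of positive genus;
\item[(b)] for some local parameter, some $Z$ with $\theta(Z)\neq0$ and some vector $V\neq0$, the function $\p_V\log\theta(Z+U_1t_1+U_3t_3+U_5t_5)$ is linear in $t_1,t_3,t_5$.
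\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By \cite[Section 3]{KZ}, an odd local parameter and a suitable $Z$ give a CKP solution. The expansion of a nonzero invariant holomorphic differential shows that $U_{2l}\neq0$ for some $l$. Every even flow turns on a CKP solution, so (b) holds with $V=U_{2l}$.

Assume (b), and write $V=\sum h_jU_j$ as a finite sum. Then $\p_h$ turns along $\{1,3,5\}$. Let $Y$ be the Zariski closure of the line $Z+\CC U_1$ in the Jacobian. The coefficients of $\LL$ lie in the field $\A$ of rational functions on $Y$, with the derivation $\p_{U_1}$.

This field is of bounded type. Indeed, let $\p_{U_1}a=1$. Then the polar divisor of $a$ is invariant under the flow of $U_1$. Every orbit of this flow is Zariski dense in $Y$. So $a$ has no poles and is constant, a contradiction.

The flow $\p_h$ is not stationary. Indeed, neither $U_1$ nor $V$ is tangent to the theta-divisor at its general point, so $\p_V\p_{U_1}^2\log\theta$ has a pole there. By Theorem \ref{th:any}(i), the solution is normal.

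At ${\bf t}=0$, let $R$ be the ring of differential operators lying in $\CC((\LL^{-1}))$. It contains the ring $R_0$ of regular functions on $\Gamma\setminus P$. Since $R_0$ has elements of all large orders, $R/R_0$ is finite-dimensional. Thus $R$ is integral over $R_0$ and has the same field of fractions. As $\Gamma$ is smooth, $R=R_0$.

By normality, taking adjoints preserves $\CC((\LL^{-1}))$ and hence $R$. It is an involutive automorphism of $R$ that changes the sign of the leading coefficient of each operator of odd order. So it defines a nontrivial involution of $\Gamma$ fixing $P$.

If the quotient were rational, $R$ would contain a monic self-adjoint operator of order two. This operator equals $B_2$ up to an additive constant, so $\p_2\LL=0$. Then $\p_hw_2=\sum h_j\p_2w_j=0$. The proof of Theorem \ref{th:any}(i) would give $\p_h\LL=0$, which we have excluded.
\end{proof}

\section{Elliptic solutions}

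Let $E$ be the elliptic curve of $\wp$, and let $X$ be the vector field (\ref{poles}) on $E^n$. We call the system {\it Hamiltonian} if the field of meromorphic functions on $E^n$ has a Poisson bracket and an element $H$ with $Xf=\{f,H\}$ for all $f$. The bracket may be degenerate and may have arbitrary poles. For the {\it relative motion} we use the subfield of functions invariant under the translations $x_i\to x_i+s$.

\begin{theorem}\label{th:ham}
Let the elliptic curve $E$ and the constant $c$ be arbitrary.
\begin{itemize}
\item[(i)] For $n=3$ and for $n\geq5$ the system (\ref{poles}) is not Hamiltonian.
\item[(ii)] For $n\geq9$ its relative motion is not Hamiltonian.
\end{itemize}
\end{theorem}

The proof follows Poincar\'e's method of a small parameter \cite{Poi}. We expand near the configurations in which the poles collide in pairs.

\subsection{The integrals of motion near pair collisions}

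Let $n=2r$ or $n=2r+1$. Substitute
$$
x_{2k-1}=y_k+\frac{\e}{2z_k},\qquad x_{2k}=y_k-\frac{\e}{2z_k},\qquad k=1,\ldots,r,
$$
and $x_n=y_0$ if $n$ is odd. The indices $k,l$ run from $1$ to $r$. The indices $a,b,d$ run over the same values and, for odd $n$, also take the value $0$. Put
$$
v_k=z_k^2,\quad v_0=0,\qquad m_k=2,\quad m_0=1,\qquad y_{ab}=y_a-y_b .
$$

Let $\K$ be the field generated by all $z_k$, $\wp(y_a)$ and $\wp'(y_a)$. Expansion in $\e$ embeds the meromorphic functions on $E^n$ in $\K((\e))$. Vector fields become combinations of $\p_{y_a}$ and $\p_{z_k}$ over this field. For $\X=\e^2X/3$ we find from (\ref{poles})
\beq\label{exp}
\begin{aligned}
\X y_a&=v_a+\e^2\Bigl(\sum_{b\neq a}m_b\wp(y_{ab})-2c\Bigr)+O(\e^3),\\
\X v_k&=-2\e^2v_k\sum_{b\neq k}m_b\wp'(y_{kb})+O(\e^3).
\end{aligned}
\eeq
The leading term is $X_0=\sum_kv_k\p_{y_k}$. For very general $z$ its orbits are Zariski dense in $E^r$. So its kernel $\C\subset\K$ consists of the elements independent of $y_1,\ldots,y_r$. In particular, $\C=\CC(z)$ for even $n$, and for any $n$ the translation-invariant elements of $\C$ lie in $\CC(z)$.

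\begin{lemma}\label{lm:X0}
If $f\in\K$ and $X_0f=\alpha+\sum_k\alpha_k\wp(y_k)$ with $\alpha,\alpha_k\in\C$, then $\alpha=\alpha_k=0$.
\end{lemma}

\begin{proof}
The element $\p_{y_k}f-\alpha_k\wp(y_k)/v_k$ is annihilated by $X_0$, so it does not depend on $y_k$. No nonzero combination of $1$ and $\wp$ is the derivative of an elliptic function. Hence $\alpha_k=0$ and $\p_{y_k}f=0$ for all $k$, and then $\alpha=0$.
\end{proof}

\begin{lemma}\label{lm:frame}
There are translation-invariant series $Z_k=z_k+O(\e^2)$ in $\K[[\e]]$ and translation-invariant vector fields $e_a=\p_{y_a}+O(\e)$ such that
$$
XZ_k=0,\qquad e_aZ_k=0,\qquad [X,e_a]=0 .
$$
\end{lemma}

\begin{proof}
Let $\omega$ be a half-period and $\Phi(x)=\sqrt{\wp(x)-\wp(\omega)}=1/x+\ldots$. Define the antisymmetric matrix $L$ by $L_{ij}=\Phi(x_i-x_j)$ for $i\neq j$. The Calogero-Moser Hamiltonians $H_m=\frac1m\tr({\rm diag}(p_i)+L)^m$ are in involution with respect to the canonical bracket \cite{Per,OP}.

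For odd $m$ the function $H_m$ vanishes at $p=0$, so its flow preserves this locus. The induced vector fields are
$$
X^{(j)}=\sum_i(L^{2j})_{ii}\,\p_{x_i},\qquad j\geq0 .
$$
They commute and annihilate the traces of the powers of $L$. Their coefficients are elliptic, because a shift of $x_i$ by a period conjugates $L$ by a diagonal matrix. The field $X$ is a linear combination of $X^{(0)}$ and $X^{(1)}$.

At $\e=0$ the matrix $-\e^2L^2$ is diagonal, and its entries are the $v_a$, each taken $m_a$ times. The traces are even in $\e$, since $\e\to-\e$ permutes the $x_i$. By the implicit function theorem, the equations
$$
2\sum_kZ_k^{2j}=\tr(-\e^2L^2)^j,\qquad j=1,\ldots,r,
$$
have a solution $Z_k=z_k+O(\e^2)$. It is annihilated by all $X^{(j)}$. Finally, $(-\e^2)^jX^{(j)}y_a=v_a^j+O(\e)$. Applying the inverse of the Vandermonde matrix $(Z_a^{2j})$, where $Z_0=0$, to the fields $(-\e^2)^jX^{(j)}$, we obtain the $e_a$.
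\end{proof}

By (\ref{exp}), the equation $\X Z_k=0$ gives
$$
Z_k^2=v_k+2\e^2v_k\sum_{b\neq k}\frac{m_b\wp(y_{kb})}{v_k-v_b}-\e^2\mu_k+O(\e^3),
$$
where $\mu_k\in\C$ is translation-invariant and so lies in $\CC(z)$. From now on we use the $Z_k$ as coordinates and denote them again by $z_k$, with $v_k=z_k^2$. Then $\X z_k=0$ and
\beq\label{exp2}
\X y_a=v_a+\e^2\Bigl(\kappa_a-\sum_{b\neq a}m_b\frac{v_a+v_b}{v_a-v_b}\,\wp(y_{ab})\Bigr)+O(\e^3),\qquad\kappa_a\in\CC(z).
\eeq
Put $\F=\CC(z)((\e))$.

\subsection{The angle variables}

Let $\zeta$ be the Weierstrass function, $\zeta'=-\wp$. Define
\beq\label{theta}
\Theta_a=y_a-\e^2\sum_{b\neq a}m_bG_{ab}\,\zeta(y_{ab}),\qquad G_{ab}=\frac{v_a+v_b}{(v_a-v_b)^2}.
\eeq
By (\ref{exp2}),
\beq\label{omega}
\X\Theta_a=\Omega_a+O(\e^3),\qquad\Omega_a=v_a+\e^2\kappa_a\in\F .
\eeq
Since $\zeta(y_{ab})-\zeta(y_a)+\zeta(y_b)\in\K$, we have $\Theta_a\equiv y_a+\e^2\sum_bT_{ab}\zeta(y_b)$ modulo $\e^2\K$. Here $T_{ab}=m_bG_{ab}$ for $b\neq a$, and $T_{aa}$ is fixed by $\sum_bT_{ab}=0$.

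The dependence of $T_{ab}$ on the integrals is the obstruction to a Hamiltonian structure. It is detected by the next lemma, in which the coefficients of all series are polynomials in the $\zeta(y_b)$ over $\K$.

\begin{lemma}\label{lm:key}
Let
\beq\label{A}
A=A_0+\e A_1+\e^2\Bigl(A_2+\sum_b\beta_b\zeta(y_b)\Bigr)+O(\e^3),
\eeq
where $A_i\in\K$, $\beta_b\in\CC(z)$ and $\sum_b\beta_b=0$. Suppose that the coefficients of $1,\e,\e^2$ in $\X A$ lie in $\C$. Then these three coefficients vanish, all $\beta_b=0$, $A_0\in\CC(z)$ and $A_1,A_2\in\C$.
\end{lemma}

\begin{proof}
The first two coefficients are $X_0A_0$ and $X_0A_1$. They vanish by Lemma \ref{lm:X0}, so $A_0,A_1\in\C$. Put $\sigma=\p_{y_0}A_0\in\C$ for odd $n$, and $\sigma=0$ for even $n$. By (\ref{exp2}), the third coefficient is
$$
X_0A_2-\sum_k\beta_kv_k\wp(y_k)+\sigma\Bigl(\kappa_0+2\sum_k\wp(y_{k0})\Bigr),
$$
where the last term is absent for even $n$. For odd $n$ we have
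$$
v_k\bigl(\wp(y_k)-\wp(y_{k0})\bigr)=X_0\bigl(\zeta(y_{k0})-\zeta(y_k)+\zeta(y_0)\bigr)\in X_0\K .
$$
So Lemma \ref{lm:X0} gives $\beta_kv_k=2\sigma$ for any $n$. Hence $\sigma\in\CC(z)$. The derivative of an elliptic function cannot be a nonzero constant, so $\sigma=0$. Thus $A_0\in\CC(z)$ and $\beta_k=0$. For odd $n$, $\beta_0=0$ follows from $\sum_b\beta_b=0$. The third coefficient is now $X_0A_2$, and it vanishes by Lemma \ref{lm:X0}.
\end{proof}

As a consequence,
\beq\label{int}
f\in\K((\e)),\quad\X f\in\F\quad\Longrightarrow\quad f\in\F .
\eeq
Indeed, by the lemma the leading coefficient of $f$ lies in $\CC(z)$, so we can subtract the leading term and repeat. In particular, $\F$ contains all integrals of motion.

We also need a lemma from linear algebra, proved in the appendix. Put
$$
g(v,v')=\p_v\frac{v+v'}{(v-v')^2}=-\frac{v+3v'}{(v-v')^3}.
$$

\begin{lemma}\label{lm:five}
Let $a,b,d$ run over five indices, and let the $v_a$ be independent variables, except that one of them may be zero. Suppose that for all distinct $a,b,d$ the expression
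\beq\label{sym}
\phi_{ab}\,g(v_b,v_d)+\phi_{ad}\,g(v_d,v_b)
\eeq
is symmetric in $a,b,d$, and that
\beq\label{cyc}
\phi_{ab}+\phi_{bd}+\phi_{da}=\phi_{ba}+\phi_{db}+\phi_{ad}.
\eeq
Then $\phi_{ab}=0$ for all $a\neq b$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:ham}}

In both parts the Jacobi identity is used only through the invariance of the bracket,
$$
X\{f,f'\}=\{Xf,f'\}+\{f,Xf'\}.
$$
Also $XH=0$, so $H\in\F$ by (\ref{int}).

\medskip\noindent
{\it Part (i).} We claim that every vector field $Y$ over $\K((\e))$ with $[\X,[\X,Y]]=0$ is an $\F$-linear combination of the $e_a$.

After multiplying by a power of $\e$ we may assume that $Y=Y_0+O(\e)$. We have $\X^2(Yv_k)=0$, so $Yv_k\in\F$ by two applications of (\ref{int}). Hence $Y$ maps $\F$ to $\F$, and $Y_0$ restricts to a derivation $D$ of $\CC(z)$.

The series $A=Y\Theta_a$ has the form (\ref{A}) with $A_0=Y_0y_a$ and $\beta_b=DT_{ab}$. By (\ref{omega}),
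$$
\X^2A=2\X Y\X\Theta_a-Y\X^2\Theta_a=O(\e^3).
$$
Apply Lemma \ref{lm:key} first to $\X A$ and then to $A$. We obtain $Y_0y_a\in\CC(z)$ and $DG_{ab}=0$ for all $a\neq b$.

For odd $n$ we have $G_{k0}=1/v_k$, so $D=0$. For even $n\geq6$ take any three indices, say $1,2,3$. The functions $G_{12},G_{23},G_{13}$ are independent, because their Jacobian with respect to $v_1,v_2,v_3$ equals $-3/2$ at $(0,1,-1)$. So $D=0$ again.

Thus $Y-\sum_a(Y_0y_a)e_a=O(\e)$, and this field satisfies the same equation as $Y$. Repeating the argument proves the claim.

Now suppose that the system is Hamiltonian, and put $Y=\{\sum_ix_i,\,\cdot\,\}$. This is a meromorphic vector field, since $\sum_idx_i$ is a holomorphic form on $E^n$. The function
$$
I=\sum_i\dot x_i=6\sum_{i<k}\wp(x_i-x_k)-6nc
$$
is linear in $\tr L^2$ and so is an integral of motion. By invariance, $[X,Y]=\{I,\,\cdot\,\}$ and $[X,[X,Y]]=0$. The claim gives $YH=0$. But $YH=I\neq0$, a contradiction.

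\medskip\noindent
{\it Part (ii).} For a collection $f_a$ put $f_a^\circ=f_a-\frac1n\sum_bm_bf_b$. A bracket for the relative motion extends to an invariant skew-symmetric bilinear form over $\K((\e))$ on the span of the $dy_a^\circ$ and $dv_k$. We claim that every such form is an $\F$-linear combination of the $e_a\wedge e_b$.

Normalize the form so that $\{\,,\}=\{\,,\}_0+O(\e)$. By (\ref{int}), $\{v_k,v_l\}\in\F$. Note that $\sum m_a\Theta_a=\sum m_ay_a$, so $\Theta_a^\circ$ has the same $\zeta$-terms as $\Theta_a$.

The series $\{\Theta_a^\circ,v_l\}$ has the form (\ref{A}), and
$$
\X\{\Theta_a^\circ,v_l\}=\{\Omega_a^\circ,v_l\}+O(\e^3).
$$
By Lemma \ref{lm:key}, its first three coefficients lie in $\C$. Moreover,
$$
\phi_{al}:=\{y_a^\circ,v_l\}_0\in\CC(z),\qquad\{v_a^\circ,v_l\}_0=0 .
$$
The last equation gives $\{v_k,v_l\}_0=\{v_l,v_l\}_0=0$. Put $D_a=\sum_l\phi_{al}\p_{v_l}$, and $\phi_{a0}=0$ for odd $n$.

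Next, $\{\Theta_a^\circ,\Theta_b^\circ\}$ has the form (\ref{A}) with $\beta_d=D_aT_{bd}-D_bT_{ad}$. We have
$$
\X\{\Theta_a^\circ,\Theta_b^\circ\}=\{\Omega_a^\circ,\Theta_b^\circ\}+\{\Theta_a^\circ,\Omega_b^\circ\}+O(\e^3),
$$
and by the previous step the first three coefficients on the right lie in $\C$. Lemma \ref{lm:key} gives $\{y_a^\circ,y_b^\circ\}_0\in\CC(z)$ and
\beq\label{cubic}
D_aT_{bd}=D_bT_{ad},\qquad D_av_b^\circ=D_bv_a^\circ .
\eeq

For distinct $a,b,d$ the first equation says that $D_aG_{bd}$, which is the expression (\ref{sym}), is symmetric. The cyclic sum of the second equation is (\ref{cyc}). For $n\geq9$ there are at least five indices. So Lemma \ref{lm:five} gives $\phi_{ab}=0$ for $a\neq b$. Since $\sum m_aD_a=0$, all $D_a$ vanish.

Thus the leading term of the form is $\sum f_{ab}\,\p_{y_a}\wedge\p_{y_b}$ with $f_{ab}\in\CC(z)$. Subtract the invariant form $\sum f_{ab}\,e_a\wedge e_b$ and repeat. This proves the claim.

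It follows that $\{f,H\}=0$ for all $f$. This is impossible, because the relative motion is not trivial. \hfill$\square$

\remark The first equation in (\ref{cubic}) is the form taken in our limit by the cubic condition of Donagi and Markman \cite{DM} for a family of abelian varieties to be Lagrangian.

\section{Concluding remarks}

The proof of Theorem \ref{th:two} also applies to the BKP hierarchy. It was conjectured in \cite{KZ} that this hierarchy is singled out by the vanishing of $(\p_2+\p_1^2)\log\tau$ for all odd times (see also \cite{Z21}). Let $\A$ be of bounded type, and assume only that $w_2+u'$ is independent of $x$ on the plane. Then $B_3=\p^3+3u\p$ up to a scalar independent of $x$. Hence $\LL^\#=-\p^{-1}\LL^\dag\p$ satisfies $\p_3\LL^\#=[B_3,\LL^\#]$. By Lemma \ref{lm:cent}, $\hat\LL=\frac12(\LL+\LL^\#)$ is a series in $\LL$ with constant coefficients, and it obeys the BKP constraint $\hat\LL^\dag=-\p\hat\LL\p^{-1}$. So two times suffice here as well, up to a change of the spectral parameter.

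Several questions remain open. We have not classified the exceptional solutions in Theorem \ref{th:any}(ii). For $n=2$ the system (\ref{poles}) is Hamiltonian, with
$$
H=\wp(x_1-x_2),\qquad\{x_1,x_2\}=\frac{6c-3\wp(x_1-x_2)}{\wp'(x_1-x_2)} .
$$
Our argument does not decide the case $n=4$, or the relative motion for $n\leq8$. It says nothing about brackets or Hamiltonians that are not meromorphic on $E^n$.

\section*{Appendix: Proof of Lemma \ref{lm:five}}
\addcontentsline{toc}{section}{Appendix}

The system is linear, with coefficients rational in the $v_a$. So it is enough to show that it has only the zero solution at one point with a zero coordinate. We take the five values $0,\pm1,\pm i$ and use them as the indices. For $v^4=1$,
$$
g(0,v)=\frac3{v^2},\qquad g(v,0)=-\frac1{v^2},\qquad g(v,-v)=\frac1{4v^2},\qquad g(v,\pm iv)=\frac{2\pm i}{2v^2}.
$$
The system is invariant under multiplication of the indices by $i$. We may therefore assume that $\phi_{ia,ib}=\lambda\phi_{ab}$ with $\lambda^4=1$. Such a solution is determined by
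$$
\alpha=\phi_{0,1},\quad\beta=\phi_{1,0},\quad p=\phi_{1,i},\quad q=\phi_{1,-1},\quad s=\phi_{1,-i}.
$$

Put $\rho=\frac12\bigl(2+i-\lambda(2-i)\bigr)$, which is nonzero for all four values of $\lambda$. The triples $(0,1,-1)$, $(0,1,i)$ and $(1,i,-i)$ give, respectively,
\begin{gather}
\tfrac14(1+\lambda^2)\alpha=3\beta-q,\qquad(1-\lambda^2)(\alpha-\beta+q)=0,\tag{A1}\\
\rho\alpha=p-3\beta=\lambda(3\beta-s),\qquad(1-\lambda)(\alpha-\beta)+p-\lambda s=0,\tag{A2}\\
-\tfrac14(p+s)=\tfrac12\lambda\bigl((2-i)s-(2+i)q\bigr).\tag{A3}
\end{gather}
These equations express $p,q,s$ through $\alpha$ and $\beta$, so it remains to show that $\alpha=\beta=0$. Eliminating $p$ and $s$ from (A2), we get
\beq\tag{A4}
(1-\lambda)(\alpha+2\beta)+2\rho\alpha=0 .
\eeq

If $\lambda=\pm i$, then (A1) gives $\alpha+2\beta=0$, and (A4) gives $\alpha=0$. Hence $\beta=0$.

If $\lambda=1$, then (A4) gives $\alpha=0$, so $p=q=s=3\beta$. Equation (A3) becomes $-\frac32\beta=-3i\beta$. Hence $\beta=0$.

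If $\lambda=-1$, then $\rho=2$ and (A4) gives $\beta=-\frac32\alpha$. So $p=s=-\frac52\alpha$ and $q=-5\alpha$. Equation (A3) becomes $\frac54\alpha=-\bigl(\frac52+\frac{15}4i\bigr)\alpha$. Hence $\alpha=\beta=0$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Sato} M. Sato, {\it Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, RIMS Kokyuroku {\bf 439} (1981) 30--46.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, {\it KP hierarchies of orthogonal and symplectic type. Transformation groups for soliton equations VI}, J. Phys. Soc. Japan {\bf 50} (1981) 3813--3818.

\bibitem{KZ} I. Krichever and A. Zabrodin, {\it Kadomtsev-Petviashvili turning points and CKP hierarchy}, Commun. Math. Phys. {\bf 386} (2021) 1643--1683, arXiv:2012.04482.

\bibitem{Z21} A. Zabrodin, {\it Kadomtsev-Petviashvili hierarchies of types B and C}, arXiv:2102.12850.

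\bibitem{AHH} S. Arthamonov, J. Harnad and J. Hurtubise, {\it Lagrangian Grassmannians, CKP hierarchy and hyperdeterminantal relations}, arXiv:2202.13991.

\bibitem{Kr21} I. Krichever, {\it Characterizing Jacobians of algebraic curves with involution}, arXiv:2109.13161.

\bibitem{NZ} S. Natanzon and A. Zabrodin, {\it Formal solutions to the KP hierarchy}, J. Phys. A {\bf 49} (2016) 145206.

\bibitem{TT} K. Takasaki and T. Takebe, {\it Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. {\bf 7} (1995) 743--808.

\bibitem{Schur} I. Schur, {\it \"Uber vertauschbare lineare Differentialausdr\"ucke}, Sitzungsber. Berl. Math. Ges. {\bf 4} (1905) 2--8.

\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, {\it BKP and CKP revisited: the odd KP system}, Inverse Problems {\bf 25} (2009) 045001, arXiv:0810.0757.

\bibitem{OS} A. Orlov and E. Schulman, {\it Additional symmetries for integrable equations and conformal algebra representation}, Lett. Math. Phys. {\bf 12} (1986) 171--179.

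\bibitem{Kr77} I. Krichever, {\it Integration of nonlinear equations by the methods of algebraic geometry}, Funct. Anal. Appl. {\bf 11} (1977) 12--26.

\bibitem{Poi} H. Poincar\'e, {\it Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol.~1, Gauthier-Villars, Paris, 1892.

\bibitem{Per} A. Perelomov, {\it Completely integrable classical systems connected with semisimple Lie algebras III}, Lett. Math. Phys. {\bf 1} (1977) 531--534.

\bibitem{OP} M. Olshanetsky and A. Perelomov, {\it Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. {\bf 71} (1981) 313--400.

\bibitem{DM} R. Donagi and E. Markman, {\it Cubics, integrable systems, and Calabi-Yau threefolds}, Israel Math. Conf. Proc. {\bf 9} (1996) 199--221.

\end{thebibliography}

\end{document}
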